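\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[General but not polyhedral]{General but not polyhedral: infinitesimal Newton--Okounkov bodies at a very general point}
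\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample line bundle on a smooth complex projective variety. The leading monomials of the sections of its powers, in general coordinates at a very general point, define a convex body: the generic infinitesimal Newton--Okounkov body of $L$. On a surface it is always a polygon. We show that in every dimension at least three it can fail to be a polytope, even on a smooth toric variety, and that it need not be semialgebraic. Our main tool is an exact formula for the body of a split projective bundle whose summands have sufficiently positive differences. We also compute a body with a curved face. For this example no choice of coordinates at the point gives a polytope, and the asymptotic mean order of vanishing is a transcendental number.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a linear system is how its members can vanish at a general point. On a complex curve the answer is as simple as possible: a system of projective dimension $r$ has vanishing orders $0,1,\dots,r$. In higher dimension the answer reflects the geometry of the variety. For example, the curves of bidegree $(1,1)$ on $\PP^1\times\PP^1$ have leading monomials $1,x_1,x_2,x_2^2$ in general local coordinates. Those of bidegree $(k,k)$ give the lattice points of $k$ times the triangle with vertices $(0,0)$, $(1,0)$ and $(0,2)$, and the last vertex records the two rulings through the point.

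The same procedure attaches a convex body $\Delta(L)\subset\RR^n$ to any ample line bundle $L$ on a smooth projective $n$-fold. This is the {\em generic infinitesimal Newton--Okounkov body} of Lazarsfeld and Musta\c t\u a \cite[Section 5]{LM}. Other Newton--Okounkov bodies \cite{KK,LM} depend on the choice of a flag, but this one depends only on the polarized variety. It determines the Seshadri constant at a very general point \cite{KL}. Fulger and Lozovanu \cite{FL2} proved that it has a Borel-fixed shape, as a generic initial ideal does, and they bounded it from both sides by polytopes. It is hard to compute, even for products of curves \cite{FL1,Lu}.

Is $\Delta(L)$ always a polytope? For surfaces the answer is yes, by a theorem of K\"uronya, Lozovanu and Maclean \cite{KLM1}. In higher dimension, non-polyhedral Newton--Okounkov bodies are constructed in \cite[Section 6.3]{LM} and \cite[Section 3]{KLM1}. Those examples use flags of subvarieties chosen to contain a surface with a round nef cone, and they say nothing about $\Delta(L)$. Indeed, other flags give a simplex for every ample line bundle \cite{AKL}. To our knowledge, every generic infinitesimal body of an ample line bundle computed so far is a polytope, and the question has been open in each dimension $n\geq3$. We answer it negatively in all of these dimensions.

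The paper is organized as follows. Section \ref{s.background} contains the definitions and the standard facts that we use.

In Section \ref{s.bundles} we compute $\Delta(L)$ for the tautological bundle on $\PP(L_1\oplus\dots\oplus L_{r+1})$, when the differences $L_{i+1}-L_i$ separate $1$-jets at a general point (Theorem \ref{t.bundle}). Split bundles have been a source of examples since the work of Cutkosky \cite{Cu}. The point here is that their automorphisms carry a {\em general} point and flag into special position. As a result, the way in which generic bodies vary over any rational simplicial cone of ample classes can be read from the generic body of a single ample line bundle (Corollary \ref{c.cone}).

In Section \ref{s.examples} we apply this to surfaces studied by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} and by Bauer and Schmidt \cite{BS}. For every $n\geq3$ we obtain a smooth {\em toric} $n$-fold for which $\Delta(L)$ is not a polytope (Theorem \ref{t.toric}), and a smooth $n$-fold for which it is not even semialgebraic (Theorem \ref{t.abelian}).

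In Section \ref{s.segment} we construct a surface whose Seshadri constants are maximal along a segment of ample classes (Theorem \ref{t.segment}). This section rests on the degenerations introduced by OpenAI \cite{O1,O2} for multipoint Seshadri constants, in the form given to them by Ito \cite{I}, and on Rollenske's use of cyclic covers \cite{R}.

In Section \ref{s.curved} we use this surface to produce a threefold whose body is bounded by four planes and a hyperbolic cylinder (Theorem \ref{t.curved}). It follows that in every dimension $n\geq3$ there are examples for which {\em no} infinitesimal flag at a very general point gives a polytope, and for which the constant $\beta_p(L)$ of McKinnon and Roth \cite{MR} is transcendental (Theorem \ref{t.transcendental}).

\section{Background}\label{s.background}

We work over $\CC$ and write line bundles additively. A property holds at a {\em very general} point if it holds outside a countable union of proper closed subsets.

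\begin{notation}
For $v\in\RR^n$ we set $|v|=v_1+\dots+v_n$, and we write $\Sigma_n=\{v\in\RR^n_{\geq0}:|v|\leq1\}$. When a point $p$ of a smooth variety has been fixed, $\pi$ denotes the blow-up at $p$ and $E$ the exceptional divisor.
\end{notation}

Let $X$ be a smooth projective variety of dimension $n$, and let $x_1,\dots,x_n$ be local parameters at $p\in X$. For a nonzero germ $f$, consider the monomials of least degree in its expansion, and let $\nu(f)\in\ZZ^n_{\geq0}$ be the lexicographically smallest of their exponents. Then $|\nu(f)|=\ord_pf$, and $\nu$ depends only on the flag
\[
F:\quad\langle dx_1\rangle\subset\langle dx_1,dx_2\rangle\subset\dots\subset T_p^*X.
\]
We call $F$ an {\em infinitesimal flag} at $p$. Using a local trivialization, we also apply $\nu$ to sections of line bundles.

\begin{definition}
For an ample line bundle $L$ on $X$, the {\em infinitesimal Newton--Okounkov body} $\Delta_F(L)$ is the closure of
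\[
\{\nu(s)/k\ :\ k\geq1,\ 0\neq s\in H^0(X,kL)\}.
\]
\end{definition}

This differs from the body in \cite[Section 5]{LM} only by the unimodular map $v\mapsto(|v|,v_1,\dots,v_{n-1})$. We will use the following facts.

\begin{theorem}[\cite{LM} Theorems 2.3 and 4.5, Proposition 5.3]\label{t.LM}
\leavevmode
\begin{itemize}
\item[(a)] $\Delta_F(L)$ is a compact convex set of volume $L^n/n!$.
\item[(b)] There is a closed convex cone in $N^1(X)_\RR\times\RR^n$ whose fiber over the class of any ample line bundle $L$ is $\Delta_F(L)$.
\item[(c)] The bodies $\Delta_F(L)$ coincide for very general $(p,F)$.
\end{itemize}
\end{theorem}

Part (b) defines $\Delta_F(A)$ for every ample real class $A$. The {\em generic} body is the common value in (c), and we denote it by $\Delta(L)$. Since the fibers over rational ample classes determine those over all ample classes, $\Delta(A)$ is defined for ample real classes as well.

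\begin{lemma}\label{l.volume}
For every infinitesimal flag $F$ at $p$ and every $t\geq0$,
\[
\vol(\pi^*L-tE)=n!\,\vol\big(\Delta_F(L)\cap\{|v|\geq t\}\big).
\]
\end{lemma}

\begin{proof}
The number of values of $\nu$ on a finite dimensional space equals its dimension. So by Theorem \ref{t.LM}(a), the values on $H^0(X,kL)$ are all but $o(k^n)$ of the lattice points of $k\Delta_F(L)$. Those with $|\nu|\geq kt$ are the values on the subspace of sections of order at least $kt$ at $p$. This proves the formula for rational $t$, and both sides are continuous.
\end{proof}

\begin{remark}\label{r.beta}
The constant appearing in the generalization of Roth's theorem in \cite{MR} is
\[
\beta_p(L)=\frac1{L^n}\int_0^\infty\vol(\pi^*L-tE)\,dt.
\]
By Lemma \ref{l.volume}, it is the mean value of $|v|$ on $\Delta_F(L)$, for any $F$. The lemma also shows that if $\Delta_F(L)$ is a polytope for some $F$, then $\vol(\pi^*L-tE)$ is a piecewise polynomial function of $t$, with finitely many pieces.
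\end{remark}

\section{Projective bundles and generic flags}\label{s.bundles}

\begin{notation}\label{n.bundle}
Let $Y$ be a smooth projective variety of dimension $d\geq1$, and let $L_1,\dots,L_{r+1}$ be ample line bundles on $Y$. Let $X=\PP(L_1\oplus\dots\oplus L_{r+1})$ be the bundle of one-dimensional quotients, and let $L=\OO_X(1)$, which is ample. For $u\in\Sigma_r$ we set
\[
L_u=u_1L_1+\dots+u_rL_r+(1-|u|)L_{r+1}.
\]
Trivializations of the $L_i$ near a point $q\in Y$ give homogeneous coordinates $Z_1,\dots,Z_{r+1}$ on the fibers. We put $z_i=Z_i/Z_{r+1}$.
\end{notation}

We start with a special point and a special flag, where the computation is immediate.

\begin{lemma}\label{l.special}
Let $y_1,\dots,y_d$ be local parameters at $q\in Y$, with flag $G$. Let $F_0$ be the flag of $z_1,\dots,z_r,y_1,\dots,y_d$ at the point over $q$ where $z_1=\dots=z_r=0$. Then
\[
\Delta_{F_0}(L)=\{(u,v):u\in\Sigma_r,\ v\in\Delta_G(L_u)\}.
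\]
\end{lemma}

\begin{proof}
After division by $Z_{r+1}^k$, the sections of $kL$ are the sums
\[
s=\sum_{j\in\ZZ^r_{\geq0},\ |j|\leq k}f_jz^j,\qquad f_j\in H^0(Y,kL_{j/k}).
\]
Different summands involve different monomials. So the values of $\nu$ on $H^0(X,kL)$ are exactly the vectors $(j,\nu(f_j))$ with $f_j\neq0$.

Call the right-hand side $B$. It is closed and convex by Theorem \ref{t.LM}(b), so it contains $\Delta_{F_0}(L)$. Letting $j/k$ be a fixed rational $u$, we see that $\Delta_{F_0}(L)$ contains every point of $B$ with $u$ rational. These points are dense in $B$, since $B$ is convex with nonempty interior.
\end{proof}

Recall that a line bundle $M$ {\em separates $1$-jets} at $q$ if $H^0(Y,M)\to M\otimes\OO_Y/\mathfrak m_q^2$ is surjective. The next result is a geometric counterpart of the fact that a Borel-fixed ideal is its own generic initial ideal (see \cite{Gr}).

\begin{theorem}\label{t.bundle}
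Assume that $L_{i+1}-L_i$ separates $1$-jets at a general point of $Y$, for $1\leq i\leq r$. Then
\[
\Delta(L)=\{(u,v):u\in\Sigma_r,\ v\in\Delta(L_u)\}.
\]
\end{theorem}

\begin{proof}
Let $(p,F)$ be very general and let $q\in Y$ be the image of $p$. Then $Z_{r+1}(p)\neq0$. By multiplying sections, we see that $L_j-L_i$ separates $1$-jets at $q$ whenever $j>i$.

Write $T_p^*X=\langle dz_1,\dots,dz_r\rangle\oplus T_q^*Y$. Since $F$ is general, Gaussian elimination gives a basis $\theta_1,\dots,\theta_{r+d}$ adapted to $F$ such that
\[
\theta_i=dz_i+\sum_{i<j\leq r}c_{ij}\,dz_j+\eta_i\qquad(1\leq i\leq r),
\]
with $c_{ij}\in\CC$ and $\eta_i\in T_q^*Y$, and such that $\theta_{r+i}=dy_i$ for some local parameters $y_1,\dots,y_d$ at $q$. Let $G$ be the flag of the $y_i$. It is obtained by intersecting $F$ with $T_q^*Y$. The rational map $(p,F)\mapsto(q,G)$ is dominant, so $(q,G)$ is very general.

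Any sections $s_{ij}\in H^0(Y,L_j-L_i)=\operatorname{Hom}(L_i,L_j)$, for $1\leq i<j\leq r+1$, define a unipotent automorphism of $L_1\oplus\dots\oplus L_{r+1}$. This induces an automorphism $g$ of $X$ over $Y$, with $g^*L\cong L$ and
\[
g^*z_i=z_i+\sum_{i<j\leq r}s_{ij}z_j+s_{i,r+1}.
\]
For $j\leq r$, choose $s_{ij}$ with $s_{ij}(q)=c_{ij}$. Then the differential of $g^*z_i$ at $p$ agrees with $\theta_i$ modulo $T_q^*Y$. The value and the differential of $s_{i,r+1}$ at $q$ can be prescribed freely, so we can arrange that $g^*z_i$ vanishes at $p$ and has differential exactly $\theta_i$.

Now $g$ carries $(p,F)$ to the point and flag of Lemma \ref{l.special}. Hence $\Delta_F(L)=\Delta_{F_0}(L)$. Since $\Delta_G(L_u)=\Delta(L_u)$ for all $u$, the lemma gives the result.
\end{proof}

\begin{example}
Take $Y=\PP^1$, $L_1=\OO(a)$ and $L_2=\OO(b)$ with $0<a<b$. Then $\Delta(L)$ is the trapezoid $0\leq u\leq1$, $0\leq v\leq b-(b-a)u$. The hypothesis of the theorem cannot be dropped. For $a=b=1$ the formula would give a square, while the generic body is the triangle described in the introduction.
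\end{example}

\begin{corollary}\label{c.cone}
Let $A_1,\dots,A_{r+1}$ be any ample line bundles on $Y$, and let $\mathcal C\subset\RR^{r+1}\times\RR^d$ be the closed cone consisting of the origin and the pairs $(\lambda,v)$ with
\[
0\neq\lambda\in\RR^{r+1}_{\geq0},\qquad v\in\Delta(\lambda_1A_1+\dots+\lambda_{r+1}A_{r+1}).
\]
Then there is a smooth projective variety $X$ of dimension $d+r$, with an ample line bundle $L$, such that the cone over $\Delta(L)$ is linearly isomorphic to $\mathcal C$. If $Y$ is toric, so is $X$.
\end{corollary}

\begin{proof}
Choose positive integers $m_1,m_2,\dots$ in turn so that each $m_{i+1}A_{i+1}-m_iA_i$ is very ample, and put $L_i=m_iA_i$. Theorem \ref{t.bundle} identifies $\Delta(L)$ with the section of $\mathcal C$ by the hyperplane $\sum\lambda_i/m_i=1$, which meets every ray of $\mathcal C$. Finally, a split projective bundle over a toric variety is toric.
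\end{proof}

\begin{remark}\label{r.up}
Let $A$ be very ample on $Y$, and take $L_1=A$ and $L_2=2A$. By Theorem \ref{t.bundle}, $\Delta(A)$ is the face $u=1$ of $\Delta(L)$. So a generic body which is not a polytope, or not semialgebraic, gives rise to one with the same property in every higher dimension. This construction preserves the class of smooth toric varieties.
\end{remark}

\section{Toric surfaces and abelian surfaces as bases}\label{s.examples}

In this section $S$ is a smooth projective surface and $\pi$ is the blow-up of a very general point of $S$. The first lemma is the surface case of the description of Seshadri constants in \cite{KL}. We include the short proof.

\begin{lemma}\label{l.nef}
Let $A$ be an ample rational class on $S$ and let $t\geq0$. Then $t\Sigma_2\subseteq\Delta(A)$ if and only if $\pi^*A-tE$ is nef.
\end{lemma}

\begin{proof}
It is enough to treat $t>0$. Put $M=\pi^*A-tE$. Since $\Delta(A)$ is closed, it contains $t\Sigma_2$ if and only if its intersection with $t\Sigma_2$ has area $t^2/2$. By Lemma \ref{l.volume}, this means that $\vol(M)=M^2$, which holds when $M$ is nef.

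Conversely, suppose $\vol(M)=M^2$. Then $M^2\geq0$ and $M\cdot\pi^*A>0$, so $M$ is pseudoeffective. If $M=P+N$ is its Zariski decomposition, then $\vol(M)=P^2=M^2-N^2$. Hence $N^2=0$, and so $N=0$.
\end{proof}

\begin{proposition}\label{p.criterion}
Let $A_1,A_2$ be ample line bundles on $S$, and let $(X,L)$ be the threefold given by Corollary \ref{c.cone}. If $\Delta(L)$ is a polytope, then the cone
\[
\mathcal N=\{(\lambda_1,\lambda_2,t)\in\RR^3_{\geq0}:\pi^*(\lambda_1A_1+\lambda_2A_2)-tE\text{ is nef}\,\}
\]
is polyhedral. If $\Delta(L)$ is semialgebraic, so is $\mathcal N$.
\end{proposition}

\begin{proof}
Let $\mathcal N'$ be the set of $(\lambda,t)\in\RR^3_{\geq0}$ such that $(\lambda,0,0)$, $(\lambda,t,0)$ and $(\lambda,0,t)$ all lie in the cone $\mathcal C$ of Corollary \ref{c.cone}. If $\mathcal C$ is polyhedral or semialgebraic, then so is $\mathcal N'$. By Lemma \ref{l.nef}, the closed convex cones $\mathcal N$ and $\mathcal N'$ have the same rational points. Since $\mathcal N$ has nonempty interior, they are equal.
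\end{proof}

For the toric example we need a curve found by Castravet, Laface, Tevelev and Ugaglia. In their terminology, the following statement is the existence of a smooth {\em good} lattice polygon.

\begin{theorem}[\cite{CLTU} Section 4]\label{t.CLTU}
There are a smooth projective toric surface $S$ of Picard number at least $2$, an ample line bundle $A$ on $S$ and an integer $m>0$ with the following property. On the blow-up of $S$ at the identity of the torus, there is an irreducible curve $C\in|\pi^*A-mE|$ such that $C^2=0$ and $\OO_C(C)$ is not torsion.
\end{theorem}

\begin{theorem}\label{t.toric}
For every $n\geq3$ there is a smooth projective toric $n$-fold with an ample line bundle $L$ such that $\Delta(L)$ is not a polytope.
\end{theorem}

\begin{proof}
By Remark \ref{r.up} we may assume $n=3$. Take $S$, $A$ and $C$ as in Theorem \ref{t.CLTU}. All points of the torus are equivalent under automorphisms of $S$ which preserve every divisor class, so the identity serves as a very general point. By Proposition \ref{p.criterion}, it is enough to find $A_1,A_2$ for which $\mathcal N$ is not polyhedral. Recall that, by the Hodge index theorem, the intersection form on $C^\perp$ is negative semidefinite with kernel $\RR C$.

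We first claim that the irreducible curves $\Gamma\neq C$ with $\Gamma\cdot C=0$ are linearly independent in $C^\perp/\RR C$. Otherwise there are effective divisors $G\neq0$ and $G'$, made up of such curves and without common components, such that $G-G'$ is numerically a multiple of $C$. In the equation
\[
0=(G-G')^2=G^2+G'^2-2\,G\cdot G'
\]
none of the three terms on the right is positive. So $G^2=0$, and $G$ is numerically a positive multiple of $C$. The surface is rational, so $aG$ is linearly equivalent to $bC$ for some positive integers $a,b$. But $G$ is disjoint from $C$, which makes $\OO_C(bC)$ trivial. This contradiction proves the claim.

Since the form on $C^\perp/\RR C$ is definite and this space is nonzero, the claim gives an integral class $w\in C^\perp\setminus\RR C$ such that
\begin{equation}\label{e.w}
w\cdot\Gamma\geq0\quad\text{for every irreducible curve $\Gamma$ with $\Gamma\cdot C=0$.}
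\end{equation}
Write $w=\pi^*B-eE$. In the plane spanned by $\pi^*A$ and $E$, the only classes orthogonal to $C$ are its multiples. So $B$ is not proportional to $A$. Choose $N$ so large that $A_1=NA+B$ and $A_2=NA-B$ are ample. We identify $\RR^3$ with the span $V$ of the independent classes $\pi^*A_1$, $\pi^*A_2$ and $-E$. Then $w\in V$, and $C$ is a point of $\mathcal N$ whose three coordinates are positive.

Suppose that $\mathcal N$ is polyhedral. For $\epsilon>0$ we have $(C+\epsilon w)^2=\epsilon^2w^2<0$, so $C+\epsilon w\notin\mathcal N$. Hence $\mathcal N$ has a facet $\Phi$ containing $C$ whose defining inequality $\varphi\geq0$ satisfies $\varphi(w)<0$. The intersection form has no isotropic plane, so there is a class $P$ in the relative interior of $\Phi$ with $P^2>0$. The coordinates of $P$ are positive, because those of $C$ are. As $P$ lies on the boundary of $\mathcal N$, it is nef but not ample. By the Nakai criterion for real classes \cite{CP}, there is an irreducible curve $\Gamma$ with $P\cdot\Gamma=0$.

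Intersection with $\Gamma$ is nonnegative on $\mathcal N$ and vanishes at $P$, so it vanishes on $\Phi$. It is not zero on $V$, which contains ample classes. Thus it is a positive multiple of $\varphi$. This gives $\Gamma\cdot C=0$ and $\Gamma\cdot w<0$, contrary to \eqref{e.w}.
\end{proof}

For the second example, recall that the Seshadri constant $\varepsilon(A)$ is the largest $t$ for which $\pi^*A-tE$ is nef.

\begin{theorem}[\cite{BS} Theorem A]\label{t.BS}
Let $S$ be a principally polarized abelian surface with endomorphism ring $\ZZ[\sqrt e]$, where $e>0$ is not a square, and let the interval $J$ be a cross-section of its nef cone. Then $\varepsilon$ is broken linear on $J$. In particular, the complement of the union of the open intervals on which $\varepsilon$ is linear is a nonempty, nowhere dense, perfect set.
\end{theorem}

\begin{theorem}\label{t.abelian}
For every $n\geq3$ there is a smooth projective $n$-fold with an ample line bundle $L$ such that $\Delta(L)$ is not semialgebraic.
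\end{theorem}

\begin{proof}
Again we may assume $n=3$. The perfect set of Theorem \ref{t.BS} contains an interior point of $J$. Choose ample line bundles $A_1,A_2$ whose rays lie on either side of this point. Then $\varepsilon$ has infinitely many maximal intervals of linearity on the segment from $A_1$ to $A_2$. A semialgebraic function has only finitely many. Hence $\mathcal N$ is not semialgebraic, and Proposition \ref{p.criterion} applies.
\end{proof}

\section{A segment of maximal Seshadri constants}\label{s.segment}

The bodies of Section \ref{s.examples} are not explicit. To obtain one which is, we need a surface on which $\Delta(A)$ is the triangle $\sqrt{A^2}\,\Sigma_2$ for a whole segment of classes $A$. Lemmas \ref{l.degenerate} and \ref{l.compress} and Proposition \ref{p.triangle} below are the degenerations of \cite{O1,O2}, as presented in \cite{I}; the idea of varying the weights at a node goes back to \cite{CFKLRS}. We give the proofs, because we need them for a fat point together with a weighted point, rather than for points of equal multiplicity.

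\begin{notation}
In this section $Z$ always denotes a curvilinear scheme of length $64$ supported at one point of a smooth surface. Thus $Z$ has ideal $(\xi^{64},\eta)$ for some local parameters $\xi,\eta$. We write $\omega_Z$ for the monomial valuation with $\omega_Z(\xi)=1$ and $\omega_Z(\eta)=64$. It depends only on $Z$ (see \cite[Section 2]{R}).

For a polygon $P\subset\RR^2$, let $W_P$ be the span of the Laurent monomials $x^iy^j$ with $(i,j)\in P\cap\ZZ^2$. For real $a,b>0$, let $T(a,b)$ be the triangle with vertices $(0,0)$, $(a,0)$ and $(0,b)$.
\end{notation}

\begin{definition}
Let $m\geq0$ be an integer and $\tau\geq0$ a real number. A finite dimensional space $W$ of regular functions on a smooth irreducible surface $U$ is {\em $(m,\tau)$-bounded} if there is a pair $(p,Z)$ on $U$, with $p\notin Z$, such that every nonzero $f\in W$ with $\ord_pf\geq m$ has $\omega_Z(f)\leq\tau$.

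For polygons $P$ and $Q$ we write $P\to Q$ if, for all $m$ and $\tau$, the space $W_P$ is $(m,\tau)$-bounded whenever $W_Q$ is.
\end{definition}

\begin{remark}\label{r.open}
The condition on $(p,Z)$ says that the map
\begin{equation}\label{e.eval}
W\longrightarrow\OO_U/\mathfrak m_p^m\ \oplus\ \OO_U/\{f:\omega_Z(f)>\tau\}
\end{equation}
is injective. The pairs $(p,Z)$ form an irreducible variety, over which the targets of \eqref{e.eval} form a vector bundle. So if one pair satisfies the condition, then a general pair does. In particular, boundedness is not affected by shrinking $U$ or by multiplying $W$ by a unit. The relation $\to$ is transitive, and $P\to Q$ holds if $Q$ is the image of $P$ under an element of $GL_2(\ZZ)$.
\end{remark}

\begin{lemma}\label{l.degenerate}
Let $\xi,\eta$ be analytic coordinates centered at a point of $U$, with positive real weights. Suppose that for every nonzero $f\in W$, the part of $f$ of lowest weight has all its exponents in the polygon $Q$. If $W_Q$ is $(m,\tau)$-bounded, then so is $W$.
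\end{lemma}

\begin{proof}
Let $a,b$ be the weights. Choose a basis $f_i$ of $W$ whose parts of lowest weight are linearly independent, and let $w_i$ be these lowest weights. As $\epsilon\to0^+$, the functions $\epsilon^{-w_i}f_i(\epsilon^a\xi,\epsilon^b\eta)$ converge, uniformly on compact subsets of $\CC^2$, to linearly independent elements of $W_Q$. Take a pair $(p,Z)$ in the torus for which \eqref{e.eval} is injective on $W_Q$. For small $\epsilon$ it is also injective on the span of the rescaled functions. The image of $(p,Z)$ under $(\xi,\eta)\mapsto(\epsilon^a\xi,\epsilon^b\eta)$ is then a suitable pair for $W$.
\end{proof}

The {\em vertical compression} of a convex polygon is obtained by sliding each vertical chord along its line until its lower end lies on the horizontal axis. The horizontal compression is defined in the same way. Both preserve area.

\begin{lemma}\label{l.compress}
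If $Q$ is the vertical or horizontal compression of $P$, then $P\to Q$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the vertical case. Multiplying by a power of $x$, we may assume that $P$ and $Q$ lie in the right half-plane. Use the coordinates $x$ and $y-1$ at the point $(0,1)$, with weights $a$ and $1$, where $a$ exceeds the length of every vertical chord of $P$.

Write a nonzero $f\in W_P$ as $x^ih(y)$ plus terms divisible by $x^{i+1}$, with $h\neq0$. The exponents of the Laurent polynomial $h$ lie in the chord of $P$ over $i$. So the order $j$ of $h$ at $y=1$ is at most the length of this chord, that is, $(i,j)\in Q$. The part of $f$ of lowest weight is a multiple of $x^i(y-1)^j$, and Lemma \ref{l.degenerate} applies.
\end{proof}

\begin{proposition}\label{p.triangle}
We have $T(a,b)\to T(w,ab/w)$ for every real $w\geq\max\{2a,3b\}$.
\end{proposition}

\begin{proof}
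Put $\ell=\max\{2a,3b\}$ and $c=ab/\ell$, so that $c\leq\ell/6$. Write $w=\ell+Nc-\delta$, with $N$ a positive integer and $0<\delta\leq c$, and set $\gamma=\ell-\delta>0$. Let $K$ be the convex quadrilateral with vertices
\[
(0,0),\quad(\gamma,0),\quad(c,c),\quad(0,\delta).
\]

We first show that $T(a,b)\to K$. Let $g=y^2-x^2-x^3$. In the analytic coordinates $\xi=y-x\sqrt{1+x}$ and $\eta=y+x\sqrt{1+x}$ at the origin we have $g=\xi\eta$. Give $\xi$ the weight $1/\gamma$ and $\eta$ the weight $1/\delta$. We also grade $\CC[x,y]$ by $\deg x=1/a$ and $\deg y=1/b$. Then $\deg g=1/c$, and $W_{T(a,b)}$ consists of the polynomials of degree at most $1$.

Write a nonzero $f\in W_{T(a,b)}$ as $g^kh$, with $h$ not divisible by $g$. Then $0\leq\deg h\leq\lambda$, where $\lambda=1-k/c$. The irreducible cubic $g=0$ is parametrized by $s\mapsto(s^2-1,s^3-s)$, and $2i+3j\leq\ell\deg(x^iy^j)$. So $h$ restricts to a nonzero polynomial in $s$ of degree at most $\ell\lambda$. If $\theta$ is the lowest weight of $h$ in $\xi,\eta$, then $h$ vanishes to orders at least $\theta\gamma$ and $\theta\delta$ on the two branches of the node, which correspond to $s=\pm1$. Hence $\theta\ell\leq\ell\lambda$, or $\theta\leq\lambda$. Therefore the part of $f$ of lowest weight has its exponents in
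\[
(k,k)+\lambda T(\gamma,\delta)=(1-\lambda)(c,c)+\lambda T(\gamma,\delta)\subseteq K,
\]
and Lemma \ref{l.degenerate} gives $T(a,b)\to K$.

The map $(i,j)\mapsto(i-j,j)$ sends the vertices of $K$ to $(0,0)$, $(\gamma,0)$, $(0,c)$ and $(-\delta,\delta)$. Vertical compression gives the triangle with vertices $(-\delta,0)$, $(\gamma,0)$ and $(0,c)$, of area $ab/2$. Next apply $(i,j)\mapsto(i-Nj,j)$, which moves only the last vertex, to $(-Nc,c)$. Since $Nc\geq\delta$, the new triangle projects to a horizontal interval of length $\gamma+Nc=w$. Vertical compression turns it into a triangle with base of length $w$ on the horizontal axis and height $ab/w$. The horizontal compression of that triangle is $T(w,ab/w)$. By Lemma \ref{l.compress} we are done.
\end{proof}

We now use Proposition \ref{p.triangle} twice, and impose the fat point between the two steps.

\begin{proposition}\label{p.plane}
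Let $(p,Z)$ be a very general pair in $\PP^2$, and let $d,m$ be positive integers with $3m\leq d\leq4m$. Then every nonzero form $f$ of degree $d$ with $\ord_pf\geq m$ satisfies
\[
\omega_Z(f)\leq8\sqrt{d^2-m^2}.
\]
\end{proposition}

\begin{proof}
Put $\tau=8\sqrt{d^2-m^2}$. There are countably many $(d,m)$, so by Remark \ref{r.open} it is enough to show that $W_{T(d,d)}$ is $(m,\tau)$-bounded. Since $d^2/m\geq3d$, Proposition \ref{p.triangle} allows us to replace $T(d,d)$ by $T(d^2/m,m)$.

For this triangle we work on $\CC^2$ and place $p$ at the origin. The polynomials of order at least $m$ at $p$ form the space $W_P$, where $P$ has vertices $(m,0)$, $(d^2/m,0)$ and $(0,m)$. So it remains to show that $W_P$ is $(0,\tau)$-bounded; the scheme $Z$ can then be chosen in the torus.

The horizontal compression of $P$ is $T(a,m)$, where $a=(d^2-m^2)/m$ satisfies $8m\leq a\leq15m$. Thus $\tau=8\sqrt{am}\geq2a\geq3m$, and a second application of Proposition \ref{p.triangle} gives
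\[
P\to T(a,m)\to T(\tau,\tau/64).
\]
Every monomial $x^iy^j$ with exponent in the last triangle has $i+64j\leq\tau$. Hence the scheme with ideal $(x^{64},y)$ shows that $W_{T(\tau,\tau/64)}$ is $(0,\tau)$-bounded.
\end{proof}

Following \cite{R}, we convert $\omega_Z$ into an order of vanishing by passing to a cyclic cover.

\begin{notation}\label{n.surface}
Fix a very general pair $(p,Z)$ in $\PP^2$. Since $Z$ has length $64$, the sheaf $\mathcal I_Z(64)$ is globally generated. Since $Z$ is curvilinear, Bertini's theorem gives a smooth curve $B$ of degree $64$ with $Z\subset B$ and $p\notin B$. Let $S$ be the cyclic cover of degree $64$ of the blow-up of $\PP^2$ at $p$, branched along $B$. Equivalently, $S$ is a smooth surface of degree $64$ in $\PP^3$, blown up at the $64$ points over $p$.

Let $H$ and $D$ be the pullbacks to $S$ of a line and of the exceptional curve over $p$. Then $(dH-mD)^2=64(d^2-m^2)$, and $dH-mD$ is ample for $d>m>0$.
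\end{notation}

\begin{theorem}\label{t.segment}
For every real $s$ with $3\leq s\leq4$ we have
\[
\Delta(sH-D)=8\sqrt{s^2-1}\ \Sigma_2.
\]
\end{theorem}

\begin{proof}
Let $d,m$ be positive integers with $3m\leq d\leq4m$, and put $A=dH-mD$. Let $\eta$ be a local equation of $B$ at the support of $Z$, and complete it to local parameters $\xi,\eta$. Then $Z$ has ideal $(\xi^{64},\eta)$. There is a single point $q_0\in S$ over the support of $Z$, and it has local parameters $\xi,\zeta$ with $\zeta^{64}=\eta$. So the pullback of a germ $f$ has order $\omega_Z(f)$ at $q_0$.

Let $\sigma$ be a nonzero section of $kA$. The product of its $64$ conjugates under the covering group is invariant. Hence it comes from a form $f$ of degree $64kd$ with $\ord_pf\geq64km$. The group fixes $q_0$, so Proposition \ref{p.plane} gives
\[
64\ord_{q_0}\sigma=\omega_Z(f)\leq64k\cdot8\sqrt{d^2-m^2}.
\]
Thus no nonzero section of $kA$ has order greater than $k\sqrt{A^2}$ at $q_0$. For each $k$ this is an open condition on the point, so it holds for all $k$ at a very general point. Hence $\Delta(A)\subseteq\sqrt{A^2}\,\Sigma_2$. Both convex bodies have area $A^2/2$, so they are equal. This proves the statement for rational $s$, and the general case follows from Theorem \ref{t.LM}(b).
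\end{proof}

\section{A curved body and a transcendental mean}\label{s.curved}

\begin{theorem}\label{t.curved}
Let $S$ be the surface of Notation \ref{n.surface}. Let $X=\PP\big(\OO_S(3H-D)\oplus\OO_S(4H-D)\big)$ and $L=\OO_X(1)$. Then $L$ is ample, and
\[
\Delta(L)=\Big\{(u,v_1,v_2)\in\RR^3_{\geq0}\ :\ u\leq1,\ \ (v_1+v_2)^2\leq64\big((4-u)^2-1\big)\Big\}.
\]
\end{theorem}

\begin{proof}
Both summands are ample. Their difference is $H$, which separates $1$-jets wherever $S\to\PP^2$ is \'etale. In Notation \ref{n.bundle} we have $L_u=(4-u)H-D$. Now combine Theorems \ref{t.bundle} and \ref{t.segment}.
\end{proof}

Because this body is explicit, we can draw conclusions which do not depend on the flag.

\begin{theorem}\label{t.transcendental}
Let $(X,L)$ be as in Theorem \ref{t.curved} and let $n\geq3$. On $X\times(\PP^1)^{n-3}$, consider the ample line bundle $M_n=L\boxtimes\OO(1,\dots,1)$ and a very general point $p$.
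\begin{itemize}
\item[(a)] The function $V_n(t)=\vol(\pi^*M_n-tE)$ is not piecewise polynomial. Hence $\Delta_F(M_n)$ is not a polytope for any infinitesimal flag $F$ at $p$.
\item[(b)] The number $\beta_p(M_n)$ is transcendental. Explicitly,
\[
\beta_p(M_n)=\frac{n-3}2+\frac{61}{136}+\frac3{17}\left(36\sqrt{15}-26\sqrt2+\log\frac{4+\sqrt{15}}{3+2\sqrt2}\right).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We begin with $n=3$. Put $\rho(u)=8\sqrt{(4-u)^2-1}$. On $[0,1]$ the function $u+\rho(u)$ decreases from $8\sqrt{15}$ to $1+16\sqrt2$. For $t$ strictly between these values, let $u_t\in(0,1)$ be the solution of $u+\rho(u)=t$. By Lemma \ref{l.volume} and Theorem \ref{t.curved},
\[
V_3(t)=3\int_0^{u_t}\big(\rho(u)^2-(t-u)^2\big)\,du.
\]
The integrand equals
\[
63\Big(u-\frac{256-t}{63}\Big)^2-\frac{64}{63}\big((t-4)^2+63\big),
\]
and $u_t$ is its smaller root. Integrating, we get
\[
V_3(t)=\frac{1024}{3969}\big((t-4)^2+63\big)^{3/2}+(\text{a polynomial in }t).
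\]
This is not a polynomial on any interval, so (a) follows from Remark \ref{r.beta}.

For (b), we have $L^3=3\int_0^1\rho^2\,du=2176$, and Remark \ref{r.beta} gives
\[
\beta_p(L)=\frac6{2176}\int_0^1\Big(\frac{u\rho^2}2+\frac{\rho^3}3\Big)du.
\]
The integral of $u\rho^2/2$ is $488/3$. The integral of $\rho^3/3$ is
\[
\frac{512}3\int_3^4(s^2-1)^{3/2}ds=\frac{64}3\Big[s(2s^2-5)\sqrt{s^2-1}+3\log\big(s+\sqrt{s^2-1}\big)\Big]_3^4.
\]
This yields the stated value. It is transcendental by the Hermite--Lindemann theorem, since the argument of the logarithm is algebraic and different from $1$.

Now we pass from $n$ to $n+1$ by applying Lemma \ref{l.special} with $L_1=L_2=M_n$. The projective bundle is then the product with $\PP^1$, and an automorphism of $\PP^1$ moves any point into the section $z_1=0$. So at a very general point some flag gives the body $[0,1]\times\Delta(M_n)$. It follows that the mean of $|v|$ increases by $1/2$, which proves (b).

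Setting $V_n(t)=V_n(0)$ for $t<0$, we also obtain
\[
V_{n+1}(t)=(n+1)\int_{t-1}^tV_n(s)\,ds,\qquad\text{so}\qquad V_n(t)=V_n(t-1)+\frac{V_{n+1}'(t)}{n+1}.
\]
The function $V_n$ is constant for $t\leq0$ and vanishes for large $t$. So if $V_{n+1}$ were piecewise polynomial, finitely many applications of the last formula would show that $V_n$ is too. This proves (a) by induction.
\end{proof}

\begin{remark}
A finitely generated value semigroup has a polytope as its Newton--Okounkov body. Thus in Theorem \ref{t.transcendental} the semigroup $\{(k,\nu(s)):0\neq s\in H^0(kM_n)\}$ is not finitely generated for any infinitesimal flag at $p$. In Theorem \ref{t.toric} the same is true for very general flags, although the section ring is itself a toric ring. The restriction $n\geq3$ in Theorems \ref{t.toric}, \ref{t.abelian} and \ref{t.transcendental}(a) is necessary, since on curves and surfaces all Newton--Okounkov bodies of ample line bundles are segments or polygons \cite{KLM1}.
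\end{remark}

\end{document}
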